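# A body in a free molecular gas near a wall: exact asymptotics without smallness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cylinder is driven by a constant force $E$ through a collisionless gas in a half-space of $\mathbb R^d$. Koike proved that, for $E>0$, its velocity approaches the terminal velocity at the rate $t^{-(d-1)}$, provided that it starts far from the wall and nearly at the terminal velocity. We remove both assumptions and compute the exact asymptotic constant, which does not depend on the initial data. We also treat the case $E=0$, which Koike left open. The main tool is a passivity inequality for the drag that holds for arbitrary motions of the body.

## 1. Introduction

### The model

Let $d\ge2$ and $n=d-1$, and let $\Sigma\subset\mathbb R^n$ be bounded, open and convex. The body $(X(t),X(t)+h)\times\Sigma$ moves in the half-space $x_1>0$ under a constant force $E\ge0$. The gas solves $\partial_tf+\xi\cdot\nabla_xf=0$, is reflected specularly by the body and the wall, and is initially a Maxwellian at rest.

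We choose units in which the mass of the body, the thermal speed, and the equilibrium force on one end face all equal $1$. Then $f|_{t=0}=|\Sigma|^{-1}\prod_i g(\xi_i)$ with $g(v)=(2\pi)^{-1/2}e^{-v^2/2}$, and
$$
\dot X=V,\qquad \dot V=E-2\int_{\rm front}\int_{\xi_1<V}(\xi_1-V)^2f+2\int_{\rm back}\int_{\xi_1>V}(\xi_1-V)^2f. \tag{1}
$$
The initial data are $X(0)=L>0$ and $V(0)=V_0$. A *solution* on a time interval has $X>0$ and $V$ locally Lipschitz, and satisfies (1) almost everywhere, with $f$ constant along characteristics. This includes the solutions of [K1], where $\Sigma$ is a ball.

Put
$$
p(V)=2\int(V-v)_+^2\,g(v)\,dv,\qquad D(V)=p(V)-p(-V),\qquad \kappa=(2\pi)^{-n/2}|\Sigma|.
$$
Then $p(0)=1$ and $D'(V)=4\int|V-v|g(v)\,dv\ge D'(0)>0$. The terminal velocity $U\ge0$ is defined by $D(U)=E$.

### Previous results

Without the wall, Caprino, Marchioro and Pulvirenti [CMP] and Caprino, Cavallaro and Marchioro [CCM] proved that $|V-U|$ is of order $t^{-(d+2)}$ when $|V_0-U|$ is small and nonzero.

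With the wall, Koike [K1] proved existence and the bounds $ct^{-(d-1)}\le U-V(t)\le Ct^{-(d-1)}$ for large $t$. He assumed that $E>0$, that $|V_0-U|$ is small and that $L$ is large, and he left the case $E=0$ open. To my knowledge this is still the best result for (1).

The results for other reflection laws [ACMP, CS], for a Lorentz gas [K2] and for a Boltzmann piston [CDL] also concern data near equilibrium. Iatcenko and Sun [IS] proved uniqueness for a one-dimensional model with diffuse reflection. They note that existence had been studied only near equilibrium.

### New results

**Theorem 1.** Let $d\ge2$, $E\ge0$, $L>0$ and $V_0\in\mathbb R$ be arbitrary. A solution exists, and every solution extends to $[0,\infty)$. In particular, the body never reaches the wall. If $E>0$, every global solution satisfies
$$
\lim_{t\to\infty}t^{d-1}\bigl(U-V(t)\bigr)=\frac{K}{D'(U)},
$$
where
$$
K=2\kappa\sum_{k\ge1}\int_0^\infty w^2\Bigl(1+\frac{w}{2kU}\Bigr)^{d-1}\bigl[g(w+(2k-1)U)-g(w+(2k+1)U)\bigr]dw\in(0,\infty). \tag{2}
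$$

The constant does not depend on $L$ or $V_0$. The body may start arbitrarily close to the wall and move towards it at any speed.

For the next statement, let $x$ be uniform on $\Sigma$, let $\xi$ be an independent standard Gaussian vector in $\mathbb R^n$, and put
$$
G(\tau)=\mathbb P(x-\tau\xi\in\Sigma),\qquad \Lambda(\ell)=4\int_0^\infty v^3g(v)\sum_{k\ge0}G(2k\ell/v)\,dv .
$$

**Theorem 2.** Let $E=0$, and consider any global solution.

1. For all $d\ge2$ and all data, $|V|\le|V_0|$, $V\in L^2(0,\infty)$ and $V(t)\to0$.
2. Let $d\ge3$ and $M,L_0>0$. There are $\varepsilon,C>0$ such that, if $|V_0|\le M$, $L\ge L_0$ and $|V_0|\le\varepsilon L$, then $|V(t)|\le C|V_0|(1+t)^{-(d-1)}$ and the limit $B=\lim_{t\to\infty} t^{d-1}V(t)$ exists.
3. Let $d\ge3$. As $V_0\to0$, uniformly in $L\ge L_0$,
$$
B=-\frac{3\kappa V_0}{L\,\Lambda(L)^2}\,(1+o(1)).
$$
Thus, for small $V_0\neq0$, the exponent is sharp and the body eventually reverses its direction.

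The method also removes the smallness assumption from the upper bounds of [CMP, CCM].

**Theorem 3.** Without the wall, for all $d\ge2$, $E\ge0$ and $V_0\in\mathbb R$, global solutions exist. Each of them satisfies $|V(t)-U|\le|V_0-U|$ and $V(t)-U=O(t^{-(d+2)})$.

We do not prove uniqueness, so, as in [K1], the results are statements about every solution. For $E=0$ with the wall, we obtain a rate only under the hypotheses of Theorem 2(2).

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Reduction to one-dimensional gases

### 2.1 Three gases

Fix a path $X>0$ with $V=\dot X$ locally Lipschitz, and regard $X(t)$ as a piston on the line. A particle hitting it changes velocity from $v$ to $2V-v$. For each $s\ge0$ we consider three gases with density $g(v)$ at time $s$:

- the *front gas*, in $x>X(t)$;
- the *back gas*, in $0<x<X(t)$, with reflection at $x=0$;
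- the *free back gas*, in $x<X(t)$, with no wall.

**Lemma 1.** Let a particle of the back gas have finitely many collisions in $[s,t]$, and let $b\ge\max(-V,0)$ be Lipschitz. Then
$$
|v(t)|\le b(t)+e^{\int_s^tb/X}\Bigl(|v(s)|+b(s)+\int_s^t\Bigl(|\dot b|+\frac{b(b+V)}X\Bigr)\Bigr). \tag{3}
$$

*Proof.* Put $z=v+xb/X$. At the wall, $z$ becomes $-z$. At the piston, $z\ge V+b\ge0$ and $z$ becomes $2(V+b)-z$. In both cases $|z|$ does not increase. Between collisions,
$$
\dot z=\frac bXz+\frac xX\Bigl(\dot b-\frac{b(b+V)}X\Bigr).
$$
Apply Gronwall's inequality. ∎

We need the following standard facts (compare [CMP, Proposition A.1]). *Almost every trajectory has locally finitely many collisions, all transversal. The flow preserves $dx\,dv$, and this measure corresponds to the flux measure $|v-V(t)|\,dt\,dv$ on piston collisions.*

Indeed, by Sard's theorem for $t\mapsto X(t)-vt$, the lines $x=a+vt$ tangent to the graph of $X$ form a null set. At a transversal collision $da\,dv=|v-V|\,dt\,dv$, and reflection preserves this measure. It remains to exclude collisions accumulating at a time $t_*$.

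By Lemma 1, only finitely many such collisions are with the wall. The later velocities are difference quotients of $X$, so $v-V\to0$. If $A$ is a Lipschitz constant of $V$, then $|v-V|$ is $A$-Lipschitz near $t_*$. Hence, for small $\delta$, at the last multiple of $\delta$ before $t_*$ the particle satisfies $|v-V|\le A\delta$ and $|x-X|\le A\delta^2$. On a bounded time interval, the initial data with this property have measure $O(\delta^{-1}\delta^3)$. Let $\delta\to0$. The same argument applies backward in time.

For a particle arriving at the piston at time $t$ with velocity $v$, let $v_s$ denote its velocity at time $s$. The pressures of the front and back gases are
$$
P_s^+(t)=2\int_{v<V(t)}(v-V(t))^2g(v_s)\,dv,\qquad P_s^-(t)=2\int_{v>V(t)}(v-V(t))^2g(v_s)\,dv .
$$
The pressure $Q_s(t)$ of the free back gas is defined like $P_s^-(t)$, and for this gas we write $\tilde v_s$ instead of $v_s$. These quantities are defined for all $s\le t$ when $t$ lies outside a null set, which we ignore.

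The flux measure gives the following rule: $\int\psi P_s^\pm\,dt$ is the integral, over all particles, of the sum of $2|v-V|\psi$ over their piston collisions.

We record three estimates.

**Recollisions** (as in [CMP]). Put
$$
\omega_s(t)=\sup_{s\le\sigma<t}\Bigl|V(t)-\frac{X(t)-X(\sigma)}{t-\sigma}\Bigr|.
$$
A particle coming directly from an earlier piston collision in $[s,t)$ has $|v-V(t)|\le\omega_s(t)$. Therefore
$$
|P_s^+(t)-p(V(t))|\le\omega_s(t)^3,\qquad |Q_s(t)-p(-V(t))|\le\omega_s(t)^3. \tag{4}
$$
If $V(t)$ converges as $t\to\infty$, then $\omega_0(t)\to0$.

**Slow motion.** Let $b\ge|V|$ be Lipschitz and nonincreasing on $[s,t]$, and suppose that $I=\int_s^tb/X\le1$. Lemma 1 and its time reversal give, for the back gas,
$$
|v|\le e^I(|v_s|+5b(s)),\qquad |v_s|\le e^I(|v|+5b(s)).
$$
Using also (4) for the front gas, we obtain
$$
|g(v_s)-g(v)|\le C(b(s)+I)e^{-cv^2}\ \ \text{(back gas)},\qquad |P_s^\pm(t)-1|\le C(b(s)+I). \tag{5}
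$$
The constants depend only on an upper bound for $b(s)$.

**Energy and virial.** Let $f_s$ be the density of the back gas, which has mass $X(s)$. Put $\mathcal E_s=\frac12\iint v^2f_s$ and $J_s=\iint xvf_s$. Summing over collisions gives
$$
\partial_t\mathcal E_s=-VP_s^-,\qquad \partial_tJ_s=2\mathcal E_s-XP_s^-. \tag{6}
$$

We now use a rearrangement argument of the kind applied to pistons in [CCL]. The set $\{f_s(t)>g(r)\}$ has area $2rX(s)$ and lies in a strip of width $X(t)$. Among such sets, $\{|v|<rX(s)/X(t)\}$ minimizes $\iint v^2$. Integrating over the levels and using the arithmetic–geometric mean inequality, we find
$$
2\mathcal E_s(t)\ge \frac{X(s)^3}{X(t)^2}\ge3X(s)-2X(t). \tag{7}
$$
Since $\mathcal E_s(s)=X(s)/2$, it follows that
$$
H_s(t):=\int_s^t(1-P_s^-)V=\mathcal E_s(t)+X(t)-\tfrac32X(s)\ge0. \tag{8}
$$

### 2.2 Averaging over the age

Consider a molecule hitting an end face of the body at time $t$. Its transverse position and velocity determine the time $\mathsf T$ that its backward trajectory needs to leave the tube $\mathbb R\times\Sigma$. We call $\mathsf T$ its age. As a random variable, it satisfies $\mathbb P(\mathsf T>\tau)=G(\tau)$.

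By convexity, before time $s=(t-\mathsf T)_+$ the molecule could hit only the wall, and this preserves the Maxwellian. On $[s,t]$ its first coordinate moves as in the front or back gas. Hence (1) is equivalent to
$$
\dot V=E+\langle P^--P^+\rangle, \tag{9}
$$
where, with $q=-G'$,
$$
\langle A\rangle(t)=\mathbb E\,A_{(t-\mathsf T)_+}(t)=G(t)A_0(t)+\int_0^tq(t-s)A_s(t)\,ds .
$$

The volume $|\Sigma\cap(\Sigma+\tau\xi)|$ is the integral of $(\text{chord length}-\tau|\xi|)_+$ over the lines parallel to $\xi$. So $G$ is Lipschitz and convex. Moreover,
$$
\tau^nG(\tau)=\frac{1}{(2\pi)^{n/2}|\Sigma|}\iint_{\Sigma\times\Sigma}e^{-|x-y|^2/2\tau^2}dx\,dy\ \uparrow\ \kappa\qquad(\tau\to\infty).
$$
Thus $q$ is bounded, continuous, positive and nonincreasing on $(0,\infty)$, with $q(\tau)\le C\tau^{-n-1}$. For $\ell>0$ we also have
$$
\mathbb E\,e^{-\ell^2/\mathsf T^2}=\int_0^\infty2re^{-r^2}G(\ell/r)\,dr\le C(1+\ell)^{-n}. \tag{10}
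$$

**Lemma 2.** Let $A$ be locally bounded, with $\int_s^tA_s(\sigma)\,d\sigma\ge0$ for all $s\le t$. Then
$$
\int_0^t\langle A\rangle\ge G(t)\int_0^tA_0\ge0 .
$$

*Proof.* If $\chi\ge0$ is nonincreasing, integration by parts gives $\int_s^t\chi A_s\ge\chi(t)\int_s^tA_s$. Apply this with $\chi=G$ for $s=0$, and with $\chi=q(\cdot-s)$ for each $s$. Then use Fubini's theorem. ∎

## 3. The passivity inequality

**Lemma 3.** For every path, every $U\in\mathbb R$ and all $s\le t$,
$$
\int_s^t(P_s^+-p(U))(V-U)\ge0,\qquad \int_s^t(p(-U)-Q_s)(V-U)\ge0 .
$$
If $V\ge-M$ on $[s,t]$, the first integral is at least $c\int_s^t(V-U)^2$, where
$$
c=2\int_{v<-M}(U-v)_+\,g(v)\,dv>0.
$$

*Proof.* In a collision with the front of the piston, $\frac12(\text{velocity}-U)^2$ changes by $V-U$ times the impulse. Hence
$$
\int_s^tP_s^+(V-U)=\int g(v)\mathcal W(v)\,dv,\qquad \mathcal W(v)=\frac12\int_0^\infty w(y)\,\bigl(w(y)-2a\bigr)\,dy .
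$$
Here $a=U-v$, and $w(y)\ge0$ is the velocity gained during $[s,t]$ by the particle that starts at $X(s)+y$ with velocity $v$.

If $a\le0$, then $\mathcal W(v)\ge0$. Let $a>0$, and put
$$
Z(\sigma)=X(\sigma)-X(s)-v(\sigma-s),\qquad Y(\sigma)=\max_{[s,\sigma]}Z .
$$
The particles that are hit are those with $0<y\le Y(t)$. For almost every $\sigma$ with $\dot Y(\sigma)>0$, the particle $y=Y(\sigma)$ is first hit at time $\sigma$. It then gains the velocity $2\dot Z(\sigma)=2\dot Y(\sigma)$. Later collisions only increase its velocity, so $w(Y(\sigma))\ge2\dot Y(\sigma)$.

Since $\frac12w(w-2a)\ge a(w-2a)$, the substitution $y=Y(\sigma)$ gives
$$
\mathcal W(v)\ge2a\int_s^t\dot Y(\dot Y-a)=2a^2\int_s^t(\dot Y-a)+2a\int_s^t(\dot Y-a)^2 .
$$
Because $Y(t)\ge Z(t)$, the first term on the right is at least $2a^2\int_s^t(V-U)$. If $v<-M$, then $Y=Z$ and $\dot Y-a=V-U$. Integrating against $g(v)\,dv$ proves both claims about $P_s^+$. The claim about $Q_s$ follows by the reflection $x\mapsto-x$. ∎

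## 4. Global existence

**Lemma 4.** There are $M,c>0$, depending only on $E$ and $V_0$, such that every solution satisfies
$$
V\ge-M,\qquad \dot V\ge-p(V)-(V+M)^3, \tag{11}
$$
$$
\tfrac12V(t)^2+c\int_0^tV^2+G(t)H_0(t)\le\tfrac12V_0^2+E(X(t)-L). \tag{12}
$$

*Proof.* Multiply (9) by $V$ and integrate. Lemma 3 with $U=0$, (8) and Lemma 2 give (12) with $c=0$. They give it with $c>0$ once we know that $V\ge-M$. For $E=0$ we obtain $|V|\le|V_0|$, which is such a bound.

Let $E>0$ and $m(t)=\min_{[0,t]}V$. At almost every time with $\dot m<0$, we have $V=m$ and $\dot V=\dot m$. At such a time, particles arriving at the front have had no earlier collision, so $0>\dot V\ge E-p(m)$. Therefore $V\ge\min(V_0,p^{-1}(E))$.

Finally, a particle of the front gas that collides again has $v\ge-M$. So $P_s^+\le p(V)+(V+M)^3$, and (11) follows. ∎

We shall use the following variant of Barbalat's lemma. For any constant $U'$ and any global solution,
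$$
V-U'\in L^2(0,\infty)\quad\Longrightarrow\quad V(t)\to U'. \tag{13}
$$
Indeed, by (11), $\dot V\ge-C$ wherever $|V-U'|\le1$. Let $0<\epsilon<1$. If $V(t)-U'\ge\epsilon$, then $V-U'\ge\epsilon/2$ on $[t,t+\epsilon/(2C)]$. If $V(t)-U'\le-\epsilon$, then $V-U'\le-\epsilon/2$ on $[t-\epsilon/(2C),t]$. Neither can happen at arbitrarily large times. Together with (12), this proves **Theorem 2(1)**.

**Local extension.** Let a solution be given on $[0,t_0]$, where $t_0\ge0$. Consider the extensions of $V$ to $[0,t_0+\delta]$ with $|V-V(t_0)|\le1$ on the new interval. For small $\delta$, they all keep $X$ bounded below by a positive constant.

Lemma 1 with constant $b$ gives $g(v_s)\le Ce^{-cv^2}$ for the back gas, uniformly over these extensions. The same bound holds for the front gas, where $v_s=v$ if $|v|>\sup|V|$. So the right side of (9) is bounded by a constant $A$ that does not depend on the Lipschitz constant of the extension.

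Decrease $\delta$ so that $A\delta\le1$. The map
$$
V\mapsto V(t_0)+\int_{t_0}^t\bigl(E+\langle P^--P^+\rangle\bigr)
$$
preserves the compact convex set of extensions that are $A$-Lipschitz on $[t_0,t_0+\delta]$. It is continuous in the uniform norm. Indeed, a trajectory with finitely many transversal collisions is stable under $C^1$ perturbations of $X$, and dominated convergence applies. Schauder's theorem gives a fixed point, which extends the solution.

**Continuation.** By Zorn's lemma, every solution has a maximal extension, defined on some $[0,T)$. Suppose that $T<\infty$. By (12), $V^2\le V_0^2+2EX$, so $X$ and $V$ are bounded. By (7) and (8),
$$
H_0(t)\ge \frac{L^3}{2X(t)^2}-\frac32L. \tag{14}
$$
So (12) also bounds $X$ away from $0$. The right side of (9) is then bounded as above, and the solution extends to $T$ and beyond. This contradiction proves the first part of Theorem 1.

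## 5. The case $E>0$

Fix a global solution and put $u=V-U$. In this section, constants may depend on the solution.

### 5.1 The body escapes from the wall

**Lemma 5.** $X(t)\to\infty$.

*Proof.* Suppose that $\liminf X<\infty$. Then $V\in L^2$ by (12), $V\to0$ by (13), and $\langle P^+\rangle\to1$ by (4).

*Case 1: $X(t_j)\ge2\ell>0$ along a sequence $t_j\to\infty$.* Fix $T$ with $G(T)<E$. For large $j$ we have $X\ge\ell$ on $[t_j-T-1,t_j]$. By (5), $P_s^-(t)\to1$ uniformly for $s\le t$ in this interval. Hence $\dot V\ge E-G(T)-o(1)$ on $[t_j-1,t_j]$. This contradicts $V\to0$.

*Case 2: $X\to0$.* By (12) and (14), $X(t)\ge c(1+t)^{-n/2}$. Fix $\lambda,\epsilon\in(0,1)$ and a function $\chi=\zeta^2\le q$ with $\zeta\in C_c^\infty(0,\infty)$. Put
$$
\phi(t)=e^{-\lambda|t-t_0|},\qquad \Phi=\int_0^\infty\phi X,
$$
and let $t_0\to\infty$. Since $\Phi\ge ct_0^{-n/2}$, we have $\phi(0)=o(\Phi)$. For the same reason, $\int\phi Xr=o(\Phi)$ for every bounded function $r$ that tends to zero. In particular,
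$$
\int\phi X\dot V=-\phi(0)LV_0-\int\phi V^2-\int\dot\phi XV\le o(\Phi).
$$
So (9) gives
$$
\int\phi X\langle P^-\rangle\le(1-E+o(1))\,\Phi. \tag{15}
$$

For a lower bound, put $\psi_s(t)=\phi(t)\chi(t-s)$. The Cauchy–Schwarz inequality gives $J_s(t)^2\le2\mathcal E_s(t)X(t)^2X(s)$. By (6),
$$
\int\psi_sXP_s^-\,dt=\int(2\mathcal E_s\psi_s+J_s\dot\psi_s)\,dt\ge(1-\epsilon)\int2\mathcal E_s\psi_s\,dt-\frac{X(s)}{4\epsilon}\int_{\psi_s>0} X^2\,\frac{\dot\psi_s^2}{\psi_s}\,dt .
$$
The subtracted term is at most $C\phi(s)X(s)\sup_{t\ge s}X(t)^2$, so its integral over $s$ is $o(\Phi)$. Integrate over $s$, and use (7) and $\phi(s+\tau)\ge e^{-\lambda\tau}\phi(s)$. This yields
$$
\int\phi X\langle P^-\rangle\ge(1-\epsilon)\Bigl(\int_0^\infty\chi(\tau)(3e^{-\lambda\tau}-2)\,d\tau\Bigr)\Phi-o(\Phi).
$$
Since $\int q=1$, we can choose $\chi$, $\lambda$ and $\epsilon$ so that the coefficient of $\Phi$ exceeds $1-E$. This contradicts (15). ∎

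### 5.2 The force due to the wall

Put $F=\langle P^--Q\rangle$, so that $\dot u=E-\langle P^+-Q\rangle+F$. Since $E=p(U)-p(-U)$, Lemmas 2 and 3 give
$$
\tfrac12u(t)^2+c\int_0^tu^2\le\tfrac12u(0)^2+\int_0^tFu. \tag{16}
$$

**Lemma 6.**

(a) $\displaystyle\int_0^tFu\le C\int_0^t(1+X)^{-n}$.

(b) Let $N\ge1$. Suppose that all particles of the back gas satisfy $|v(\sigma)|\le N(1+|v(s)|)$ whenever $0\le s\le\sigma\le t$. Then, for $v>V(t)$,
$$
\langle|g(v_s)-g(\tilde v_s)|\rangle(t)\le C\,(N/X(t))^n\,e^{-v^2/8N^2}, \tag{17}
$$
and $|F(t)|\le CN^{n+3}X(t)^{-n}$. The constant $C$ does not depend on $N$ or $t$.

*Proof.* The backward trajectories of the back gas and of the free back gas coincide until they reach $x=0$. Hence $P_s^--Q_s=\Pi_s-\tilde\Pi_s$, where $\Pi_s$ and $\tilde\Pi_s$ are the contributions to $P_s^-$ and $Q_s$ of the trajectories that reach $x=0$ during $[s,t]$. Put
$$
e_s(t)=\exp\Bigl(-\frac{X(t)^2}{4(t-s)^2}\Bigr).
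$$

In the free back gas, velocities only decrease. So a trajectory that contributes to $\tilde\Pi_s(t)$ has $\tilde v_s\ge X(t)/(t-s)$ and $\tilde v_s\ge v\ge-M$. For these trajectories,
$$
g(\tilde v_s)\le Ce^{-v^2/4}e_s(t),\qquad\text{and hence}\qquad\tilde\Pi_s\le Ce_s. \tag{18}
$$

(a) The integral $\int_s^t\Pi_sV$ is the total kinetic energy that particles lose in the piston collisions following their first wall collision. For each particle this loss is at most $v^2/2$, where $v$ is its incoming velocity at the first such piston collision. Let $\sigma$ be the time of that collision.

The particle comes straight from the wall, so $v\ge X(\sigma)/(\sigma-s)$. Before its first wall collision its velocity was nonincreasing. So each earlier piston collision left it with velocity at least $-2M-|v_s|$. Therefore $v\le|v_s|+2M$.

Using the flux measure, we obtain
$$
\int_s^t\Pi_sV\le\int_s^t\int_{v\ge X(\sigma)/(\sigma-s)}\frac{v^2}2(v+M)\,g\bigl((v-2M)_+\bigr)\,dv\,d\sigma\le C\int_s^te_s .
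$$
Since $(\Pi_s-\tilde\Pi_s)u\le\Pi_sV+(U+M)\tilde\Pi_s$, it follows that
$$
\int_s^t(P_s^--Q_s)u\le C\int_s^te_s.
$$
Now apply Lemma 2 and (10).

(b) A particle that contributes to $\Pi_s(t)$ has speed at least $X(t)/(t-s)$ at some time in $[s,t]$. So $N(1+|v_s|)\ge\max\bigl(|v|,X(t)/(t-s)\bigr)$, which implies
$$
g(v_s)\le\exp\Bigl(-\frac{v^2+X(t)^2/(t-s)^2}{8N^2}\Bigr).
$$
Together with (18) and (10), this gives (17). Multiply (17) by $2(v-V)^2\le2(v+M)^2$ and integrate in $v$ to bound $F$. ∎

### 5.3 Convergence of the velocity

By (16) and Lemmas 5 and 6(a), $\int_0^tu^2=o(t)$. Hence $X(t)/t\to U$ and $X(t)\ge c(1+t)$. Using (16) and Lemma 6(a) again, we get
$$
\int_0^tu^2\le C\log(2+t).
$$
So the set $\{\sigma\le t:V(\sigma)<0\}$ has measure at most $C\log(2+t)$.

Take $b=\max(-V,0)$ in Lemma 1. Then $b\le M$ and $b(b+V)=0$. By (11), $\dot b\le C$ on $\{V<0\}$, and $\dot b=0$ almost everywhere else. Therefore
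$$
\int_0^t|\dot b|\le M+2\int_0^t(\dot b)_+\le C\log(2+t),\qquad \int_0^\infty\frac bX\le C\sum_{k\ge0}(k+1)2^{-k}<\infty .
$$
Thus Lemma 6(b) applies with $N=C\log(2+t)$, and it shows that $F\in L^2(0,\infty)$. Now (16) and the Cauchy–Schwarz inequality give $u\in L^2$. By (13), $u\to0$.

It follows that $b$ has compact support. Hence Lemma 6(b) holds with $N$ independent of $t$, and $F=O(t^{-n})$.

### 5.4 The limit of $t^nF(t)$

We have
$$
F(t)=2\int_{v>V(t)}(v-V(t))^2\,\langle g(v_s)-g(\tilde v_s)\rangle(t)\,dv .
$$
By (17) and dominated convergence, it suffices to find the limit of $t^n\langle g(v_s)-g(\tilde v_s)\rangle$ for fixed $v>U$. For large $t$ we have $\tilde v_s=v$ for all $s$, because $\omega_0(t)\to0$.

Follow the particle of the back gas backward in time. Let $t=\tau_0>\tau_1>\cdots$ be the times of its piston collisions, and let $v=a_0,a_1,\dots$ be its incoming velocities. We claim that, for each fixed $k$,
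$$
a_k\to v+2kU,\qquad \frac{\tau_k}t\to\theta_k:=\frac{v-U}{v+(2k-1)U}.
$$

Assume this for some $k$. Since $\omega_0(\tau_k)\to0$, for large $t$ the particle arriving at time $\tau_k$ comes directly from the wall. So $\tau_{k+1}$ is the largest root $\tau<\tau_k$ of
$$
a_k(\tau_k-\tau)=X(\tau_k)+X(\tau).
$$
Now $X(\theta t)/t\to U\theta$ uniformly for $\theta\in[0,1]$. Hence the root exists for large $t$, and
$$
\frac{\tau_{k+1}}t\to\theta_k\,\frac{v+(2k-1)U}{v+(2k+1)U}=\theta_{k+1}.
$$
Finally, $a_{k+1}=a_k+2V(\tau_{k+1})$. This proves the claim.

For fixed $m$ and large $t$, telescoping gives
$$
\langle g(v_s)-g(v)\rangle=\sum_{k=1}^mG(t-\tau_k)\bigl(g(a_k)-g(a_{k-1})\bigr)+\bigl\langle\mathbf 1_{s<\tau_m}\,(g(v_s)-g(a_m))\bigr\rangle .
$$
For $s<\tau_m$ we have $|v_s|\ge a_m/N-1$. So the last term has modulus at most $G(t-\tau_1)\,g((a_m/N-1)_+)$. Multiply by $t^n$, let $t\to\infty$, and then let $m\to\infty$. We obtain
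$$
t^n\langle g(v_s)-g(v)\rangle\to\kappa\sum_{k\ge1}(1-\theta_k)^{-n}\bigl(g(v+2kU)-g(v+2(k-1)U)\bigr).
$$
With $w=v-U$, we have $(1-\theta_k)^{-1}=1+w/(2kU)$. Hence
$$
t^nF(t)\to-K. \tag{19}
$$
Every term in (2) is positive, and telescoping gives
$$
K\le2\kappa\int_0^\infty w^2\Bigl(1+\frac w{2U}\Bigr)^ng(w+U)\,dw<\infty.
$$

### 5.5 End of the proofs of Theorems 1 and 3

By (4),
$$
\dot u=-k(t)u+r+F,\qquad |r|\le2\langle\omega^3\rangle .
$$
Here $k(t)$ is the mean of $D'$ between $U$ and $V(t)$, so $k\ge D'(0)$ and $k\to D'(U)$.

Put $\eta(t)=\sup_{\sigma\ge t}|u(\sigma)|$. For $s\ge t/2$ we have $\omega_s(t)\le2\eta(t/2)$. The values $s<t/2$ have total weight $G(t/2)$, and for them $\omega_s(t)\le2\eta(t/2)+\frac2t\int_0^t|u|$. Therefore
$$
|r(t)|\le C\eta(t/2)^3+Ct^{-n}\Bigl(\frac1t\int_0^t|u|\Bigr)^3. \tag{20}
$$

Duhamel's formula on $[t/2,t]$ now gives $\eta(t)\le C\eta(t/4)^3+Ct^{-n}$. Since $\eta\to0$, for large $t$ we have
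$$
t^n\eta(t)\le\tfrac12(t/4)^n\eta(t/4)+C.
$$
Hence $\eta=O(t^{-n})$, and (20) gives $r=o(t^{-n})$. By (19) and Duhamel's formula, $t^nu(t)\to-K/D'(U)$. This proves **Theorem 1**. ∎

Without the wall, $P^-$ is replaced by $Q$ and $F=0$. Lemmas 2 and 3 give $|u|\le|u(0)|$, and global existence follows as in Section 4. The bound (11) remains valid, so (16) and (13) give $u\to0$.

The argument above gives $u=O(t^{-n})$. The last term of (20) is then $O(t^{-3})$, and repeating the argument gives $u=O(t^{-3})$. So $u\in L^1$, and the last term of (20) is $O(t^{-n-3})$. A final repetition gives $u=O(t^{-n-3})$. This proves **Theorem 3**. ∎

## 6. The case $E=0$, $d\ge3$

Now $n\ge2$. Put $\gamma=|V_0|$ and $\Delta_s=P_s^+-P_s^-$, so that $\dot V=-\langle\Delta\rangle$. We may assume that $\gamma>0$.

### 6.1 Decay

In this subsection, constants depend only on $M$, $L_0$ and $\Sigma$. By Lemma 3 and (8), $\int_s^t\Delta_sV\ge c\int_s^tV^2$. For $\lambda\in(0,1)$, put
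$$
\rho(t)=\bigl\langle(1-e^{-\lambda(t-s)})\Delta_s\bigr\rangle(t).
$$
Lemma 2, applied to $A_s=e^{\lambda s}(\Delta_sV-cV^2)$, gives
$$
\int_0^te^{\lambda\sigma}V\,(\langle\Delta\rangle-\rho)\,d\sigma\ge c\,\mathbb E[e^{-\lambda\mathsf T}]\int_0^te^{\lambda\sigma}V^2\,d\sigma .
$$
For small $\lambda$ we have $c\,\mathbb E[e^{-\lambda\mathsf T}]-\lambda/2\ge c/2$. Multiply the equation of motion by $e^{\lambda t}V$, integrate, and use Young's inequality. This gives
$$
V(t)^2\le\gamma^2e^{-\lambda t}+\frac1c\int_0^te^{-\lambda(t-\sigma)}\rho(\sigma)^2\,d\sigma. \tag{21}
$$

Put $T=4n/\lambda$, $\varepsilon=1/(4T)$ and $b(t)=2\gamma(1+t/T)^{-n}$. Since $\gamma\le\varepsilon L$, we have $\int_0^\infty b\le2\gamma T\le L/2$.

Suppose that $|V|\le b$ on $[0,t_1]$. On this interval $X\ge L/2$ and $\int b/X\le1$. So (5) gives
$$
|P_s^\pm(t)-1|\le C\Bigl(b(s)+\int_s^tb\Bigr), \tag{22}
$$
with $C$ independent of $\lambda$.

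If $s\ge t/2$ or $t\le T$, the right side of (22) is at most $C(1+t-s)b(t)$. If $t>T$, the values $s<t/2$ contribute at most $C\gamma T\,G(t/2)\le CT^{1-n}b(t)$ to $\langle|\Delta|\rangle$. Since $1-e^{-x}\le x^{3/4}$ and $\mathbb E\,\mathsf T^{7/4}<\infty$, we obtain
$$
|\dot V|\le Cb,\qquad|\rho|\le C(\lambda^{3/4}+T^{-1})\,b\le C\lambda^{3/4}b .
$$

Also $|\dot b|\le\lambda b/4$, so $b(\sigma)^2\le e^{\lambda(t-\sigma)/2}b(t)^2$ for $\sigma\le t$. Then (21) gives
$$
V^2\le\bigl(\tfrac14+C\lambda^{1/2}\bigr)b^2\qquad\text{on }[0,t_1].
$$
Fix $\lambda$ so small that the coefficient is at most $\frac12$. By continuity, $|V|\le b$ for all time. Thus $X(t)\to X_\infty\in[L/2,3L/2]$, and
$$
|V|+|\dot V|\le C\gamma(1+t)^{-n},\qquad |P_s^\pm(t)-1|\le C\gamma\,\frac{\min(1+t-s,\,1+s)}{(1+s)^n}. \tag{23}
$$

### 6.2 The back gas started at time zero

By (6) and (23), $\mathcal E_0(t)$ converges. Put $P_\infty=2\mathcal E_0(\infty)/X_\infty$.

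**Lemma 7.** As $t\to\infty$, $P_0^-(t+\cdot)\to P_\infty$ in the sense of distributions.

*Proof.* Here constants may depend on the solution. Since $P_0^-$ is bounded and $X\to X_\infty$, by (6) it suffices to show that $J_0(t)\to0$.

We use the classical variables of the Fermi–Ulam model:
$$
y=\pm x/X\in\mathbb R/2\mathbb Z,\qquad w=\pm(Xv-xV),\qquad\theta=\int_0^tX^{-2}.
$$
The sign is initially $+$ and changes at each collision, so $y$ and $w$ are continuous. Let $S$ be the $2$-periodic function with $S(y)=y$ on $(-1,1)$. Then
$$
\frac{dy}{d\theta}=w,\qquad\frac{dw}{d\theta}=A(\theta)S(y),\qquad A=-X^3\dot V=O\bigl((1+\theta)^{-2}\bigr).
$$

Let $\mu=g(v)\,dx\,dv$ be the initial measure on $(0,L)\times\mathbb R$. We have $dy\,dw=dx\,dv$ and $|w(\theta)-w(0)|\le C$. So the distribution of $(y(\theta),w(\theta))$ under $\mu$ has density at most $Ce^{-cw^2}$, uniformly in $\theta$.

Let $(y_k,w_k)$ be the values at $\theta=k^2$, and let $I_k=[k^2,(k+1)^2]$. On $I_k$ we have $|w-w_k|\le Ck^{-3}$. So $y$ differs from $\bar y=y_k+w_k(\theta-k^2)$ by at most $Ck^{-2}$. The density bound then gives
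$$
\|S(y)-S(\bar y)\|_{L^1(\mu)}\le Ck^{-2}.
$$
The function $S$ has mean zero. The density bound, Parseval's identity in $y_k$ and Plancherel's theorem in $w_k$ give
$$
\Bigl\|\int_{I_k}A\,S(\bar y)\,d\theta\Bigr\|_{L^2(\mu)}^2\le C\sum_{j\ne0}\frac{|\hat S_j|^2}{|j|}\int_{I_k}A^2\le Ck^{-7}.
$$
Hence $\|w_{k+1}-w_k\|_{L^1(\mu)}\le Ck^{-7/2}$. Summing over $k$, we find that $w_\infty=\lim w(\theta)$ satisfies
$$
\|w(\theta)-w_\infty\|_{L^1(\mu)}\le C\theta^{-5/4}.
$$

This bound is integrable at infinity. So $y(\theta)-\theta w_\infty$ converges $\mu$-almost everywhere to some $y_\infty$. The distribution of $w_\infty$ has a bounded density. By the Riemann–Lebesgue lemma, for each integer $j\ne0$,
$$
\int e^{i\pi jy(\theta)}w_\infty\,d\mu=\int e^{i\pi j\theta w_\infty}e^{i\pi jy_\infty}w_\infty\,d\mu+o(1)\to0 .
$$
Approximate $S$ in $L^2$ by trigonometric polynomials with mean zero, and use the density bound once more. This gives $\int S(y)w_\infty\,d\mu\to0$. Finally,
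$$
J_0=\int\bigl(S(y)w+S(y)^2XV\bigr)\,d\mu\to0.\qquad∎
$$

### 6.3 Linearization

Consider paths $X_j$ on a fixed interval $[s,t]$ and nonzero numbers $\epsilon_j\to0$. Suppose that $V_j/\epsilon_j\to W$ uniformly and $X_j(t)\to\ell\in(0,\infty]$. We claim that
$$
\epsilon_j^{-1}\Delta_s(t)\to4\int_0^\infty v^3g(v)\sum_{k\ge0:\ 2k\ell/v<t-s}W(t-2k\ell/v)\,dv, \tag{24}
$$
where only the term $k=0$ is present if $\ell=\infty$.

Indeed, by (4),
$$
\Delta_s(t)=D(V_j(t))+O(|\epsilon_j|^3)-2\int_{v>V_j(t)}(v-V_j(t))^2\bigl(g(v_s)-g(v)\bigr)\,dv .
$$
The first term produces the term $k=0$ in (24), because $D'(0)=4\int_0^\infty v^3g$.

Fix $v>0$ such that $t-s$ is not a multiple of $2\ell/v$. For large $j$, the backward trajectory alternates between the wall and the piston. Its piston collision times $\tau_k$ tend to $t-2k\ell/v$, and
$$
|v_s|=v+2\sum_{k\ge1}V_j(\tau_k).
$$
Now (24) follows from $g'=-vg$ and dominated convergence, which is justified by (5).

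Averaging (24) over the age gives the operator
$$
\mathcal L_\ell W(t)=4\int_0^\infty v^3g(v)\sum_{k\ge0}G(2k\ell/v)\,W(t-2k\ell/v)\,dv .
$$
It is convolution with a positive measure of mass $\Lambda(\ell)$. Since $\int G<\infty$, the function $\Lambda$ is finite, positive and continuous on $(0,\infty]$.

**Lemma 8.** If $0<\ell<\infty$, the only bounded solution of $\dot W+\mathcal L_\ell W=0$ on $\mathbb R$ is $W=0$.

*Proof.* If $(c_k)$ is a convex summable sequence, then $c_0/2+\sum_{k\ge1}c_k\cos k\alpha\ge0$ for all $\alpha$ [Z, Chapter V, §1]. Apply this to $c_k=G(2k\ell/v)$. It shows that the Fourier multiplier of $\mathcal L_\ell$ has real part at least $2\int_0^\infty v^3g>0$.

So the function $g'+\mathcal L_\ell g\in L^1(\mathbb R)$ has a nowhere vanishing Fourier transform. By Wiener's theorem [R, Chapter 9], its translates span a dense subspace of $L^1$. Its convolution with $W$ vanishes, so $W=0$. ∎

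### 6.4 Proof of Theorem 2(2)

Let $t_j\to\infty$. By (23), a subsequence of the functions $t_j^nV(t_j+\cdot)$ converges locally uniformly to a bounded function $W$ on $\mathbb R$. For $t=t_j+\sigma$, split $t_j^n\langle\Delta\rangle(t)$ according to the starting time $s$.

- The part $s\ge t/2$ converges to $\mathcal L_{X_\infty}W(\sigma)$, boundedly for $\sigma$ in compact sets. This follows from (24), since (23) provides the integrable majorant $C(1+\mathsf T)$.
- The part $0<s<t/2$ tends to zero, since it is bounded by $Ct^nq(t/2)\int_0^t(1+s)^{1-n}ds$.
- The part $s=0$ converges in distributions to $\kappa(1-P_\infty)$, by (4) and Lemma 7.

Hence $\dot W+\mathcal L_{X_\infty}W=\kappa(P_\infty-1)$. By Lemma 8, $W$ is the constant solution of this equation. Since the sequence $t_j$ was arbitrary,
$$
t^nV(t)\to B=\frac{\kappa\,(P_\infty-1)}{\Lambda(X_\infty)}. \tag{25}
$$
Together with (23), this proves Theorem 2(2). ∎

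### 6.5 Proof of Theorem 2(3)

By (8) and (23),
$$
P_\infty-1=\frac{2H_0(\infty)-3(X_\infty-L)}{X_\infty},\qquad 0\le H_0(\infty)=\int_0^\infty(1-P_0^-)V\le CV_0^2. \tag{26}
$$

Take any sequence of solutions with $V_0\to0$, $V_0\ne0$ and $L\to\ell\in[L_0,\infty]$. By (23), along a subsequence $V/V_0$ converges to some $W$, locally uniformly and in $L^1(0,\infty)$. Extend $W$ by zero to $t<0$. By (24),
$$
\dot W+\mathcal L_\ell W=0\quad(t>0),\qquad W(0)=1.
$$
Integrating over $(0,\infty)$ gives $\Lambda(\ell)\int_0^\infty W=1$. Therefore $(X_\infty-L)/V_0\to1/\Lambda(\ell)$ and $X_\infty/L\to1$.

By (25) and (26), $LB/V_0\to-3\kappa/\Lambda(\ell)^2$. Since $[L_0,\infty]$ is compact and $\Lambda$ is continuous and positive there, the asymptotic formula holds uniformly in $L\ge L_0$. ∎
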